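\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An energy inequality and mixing flows]{A weighted energy inequality\\ and the cost of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Had\v zi\'c, Seeger, Smart and Street which bounds the growth of the Bianchini semi-norm of a transported set by the local Hardy norm of the velocity gradient. The argument consists of integrations by parts for the heat equation, with a weight built from the maximal function that defines the Hardy space. It uses no singular integral theory, Fourier analysis, atomic decomposition or $H^1$--$BMO$ duality.
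\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{\it Incompressible flows}
Let $\bbT^d=\bbR^d/\bbZ^d$, and let $v$ be a smooth vector field on $\bbT^d\times[0,T]$ with $\dv_x v=0$. Its flow, given by
\[
\partial_t\Phi_t(x)=v(\Phi_t(x),t),\qquad \Phi_0(x)=x,
\]
consists of measure preserving diffeomorphisms of $\bbT^d$. Scalar functions are real valued. We identify functions on $\bbT^d$ with periodic functions on $\bbR^d$, and all convolutions are taken on $\bbR^d$. For a kernel $K$ on $\bbR^d$ we write $K_r(h)=r^{-d}K(h/r)$. Two kernels will be used throughout:
\[
\beta(h)=V_d^{-1}\one_{\{|h|<1\}},\qquad \gamma(h)=(2\pi)^{-d/2}e^{-|h|^2/2},
\]
where $V_d$ is the volume of the unit ball. Thus $\beta_r*f(x)$ is the mean of $f$ over the ball $B_r(x)$. We put $P_rf=\gamma_r*f$ and $P_0f=f$.

\subsection{\it The cost of mixing}
Fix $0<\kappa<1/2$. One calls $E\subset\bbT^d$ \emph{mixed at scale $\eps$} if $\kappa\le\beta_\eps*\one_E\le1-\kappa$ everywhere. Bressan \cite{Br} conjectured that a flow which mixes one half of the torus at scale $\eps$ must satisfy
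\begin{equation}\label{cost}
\int_0^T\|Dv(\cdot,t)\|_{L^1}\,dt\ge c\log(1/\eps).
\end{equation}
Crippa and De Lellis \cite{CD} obtained this bound with $L^p$, $p>1$, in place of $L^1$. Had\v zi\'c, Seeger, Smart and Street \cite{HSSS} obtained it with the local Hardy space $h^1$. Bou-Rabee and Cooperman \cite{BC} have recently shown that \eqref{cost} itself fails on $\bbT^2$.

\subsection{\it The inequality for the Bianchini semi-norm}
Following \cite{Bi} and \cite{HSSS}, set
\[
\|f\|_{\cB(\eps)}=\int_\eps^{1/4}\|f-\beta_r*f\|_{L^1(\bbT^d)}\,\frac{dr}{r},
\qquad
\|f\|_{\cB}=\sup_{0<\eps<1/4}\|f\|_{\cB(\eps)}.
\]
We use Goldberg's definition \cite{Go} of $h^1$ by a nontangential maximal function (see Remark \ref{hardy}):
\begin{equation}\label{h1}
\|g\|_{h^1}=\|\cM g\|_{L^1},\qquad
\cM g(x)=\sup_{|y-x|\le r<1}|P_rg(y)|.
\end{equation}
For vectors and matrices $|\cdot|$ is the Euclidean norm. Note that $\|g\|_1\le\|g\|_{h^1}$. The main result of \cite{HSSS} is inequality \eqref{mainineq} below.

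\begin{theorem}\label{main}
There is a constant $C_d$, depending only on $d$, such that for every measurable $A\subset\bbT^d$ and every $0<\eps<1/4$,
\begin{equation}\label{truncated}
\Big|\,\|\one_{\Phi_T(A)}\|_{\cB(\eps)}-\|\one_A\|_{\cB(\eps)}\Big|
\le C_d\int_0^T\|Dv(\cdot,t)\|_{h^1(\bbT^d)}\,dt.
\end{equation}
In particular,
\begin{equation}\label{mainineq}
\|\one_{\Phi_T(A)}\|_{\cB}\le\|\one_A\|_{\cB}
+C_d\int_0^T\|Dv(\cdot,t)\|_{h^1(\bbT^d)}\,dt.
\end{equation}
\end{theorem}

The half torus has finite semi-norm, while a set mixed at a small scale $\eps$ has semi-norm $\gtrsim\kappa\log(1/\eps)$. This is how \eqref{mainineq} leads to the $h^1$ version of \eqref{cost}.

The proof in \cite{HSSS} estimates a trilinear singular integral by means of the $T(1)$ theorem, Littlewood--Paley theory and the atomic decomposition. For $Dv\in L^p$, $p>1$, related inequalities were deduced by L\'eger \cite{Le} and by Huysmans and Said \cite{HS} from the multilinear estimates of \cite{SSS}, and by Meyer and Seis \cite{MS} from Littlewood--Paley theory.

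The work closest to ours is that of Bru\'e, Colombo, De Philippis and Johansson \cite{BCDJ}, who study a logarithmic semi-norm defined by the heat semigroup on $\bbR^d$. They start from a commutator identity of Ambrosio and Trevisan \cite{AT}, in which the scalar is smoothed by the heat flow and the vector field is not. The velocity gradient is then paired with a product of square functions. For $p>1$ they conclude with the $L^p$ bounds for the square function. Their appendix treats $Dv\in H^1$, with the help of the duality between $H^1$ and $BMO$.

We let the heat flow act on the vector field as well. The velocity gradient then enters only through the averages $P_rDv$, which are exactly the quantities that \eqref{h1} controls. We dominate them by a weight $W(x,r)$ with $|\nabla_xW|\le-\partial_rW$, and the energy inequality for the heat equation with this weight finishes the proof. No theorem about Hardy spaces is needed, and neither is a covering lemma. The ingredients have classical antecedents, which are listed in \S\ref{sources}.

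\subsection*{\it This paper}
In \S\ref{reduction} Theorem \ref{main} is reduced to Propositions \ref{gauss} and \ref{single}. The first contains the main estimate and is proved in \S\ref{proofgauss}. The second is a single scale bound and is proved in \S\ref{proofsingle}. In \S\ref{additional} we show that the same argument gives the singular integral theorem of \cite{HSSS} on $\bbR^d$, and we discuss the origin of the lemmas.

\section{The reduction to Gaussian averages}\label{reduction}

\subsection{\it The evolution of the semi-norm}
Let $f$ be a smooth function and $b$ a smooth divergence free vector field on $\bbT^d$. For $K\in L^1(\bbR^d)$ define
\[
\Lambda[K;f,b]=\int_{\bbT^d}(K*f)\;b\cdot\nabla f\,dx,
\]
and let
\[
H_{\eps,R}=\int_\eps^R\beta_r\,\frac{dr}{r}.
\]

\begin{theorem}\label{form}
For $0<\eps<R\le1$,
\[
\big|\Lambda[H_{\eps,R};f,b]\big|\le C_d\|f\|_\infty^2\|Db\|_{h^1}.
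\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{form}]
Put $H=H_{\eps,1/4}$ and $Q(f)=\int_{\bbT^d}(H*f)f\,dx$. Since $H$ is integrable, $Q$ is continuous on $L^2(\bbT^d)$. If $0\le m\le1$, then $|\one_A-m|=\one_A+m-2m\one_A$. Taking $m=\beta_r*\one_A$ and integrating in $x$ and $r$, we get
\begin{equation}\label{quadratic}
\|\one_A\|_{\cB(\eps)}=2|A|\log\frac1{4\eps}-2Q(\one_A).
\end{equation}

For $\delta>0$ let $\theta(\cdot,t)=(P_\delta\one_A)\circ\Phi_t^{-1}$. This function is smooth, takes values in $[0,1]$, and solves $\partial_t\theta=-v\cdot\nabla\theta$. As $H$ is even,
\[
\frac{d}{dt}Q(\theta(\cdot,t))=-2\Lambda[H;\theta(\cdot,t),v(\cdot,t)].
\]
Theorem \ref{form} therefore gives
\[
|Q(\theta(\cdot,T))-Q(\theta(\cdot,0))|\le2C_d\int_0^T\|Dv(\cdot,t)\|_{h^1}\,dt.
\]
Let $\delta\to0$. Since $\Phi_T$ preserves measure, $\theta(\cdot,0)\to\one_A$ and $\theta(\cdot,T)\to\one_{\Phi_T(A)}$ in $L^2$, and $|\Phi_T(A)|=|A|$. Now \eqref{truncated} follows from \eqref{quadratic}, and \eqref{mainineq} follows by taking the supremum in $\eps$.
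\end{proof}

\subsection{\it From balls to Gaussians}
For a radial probability density $\varphi$ and $h\ne0$, the substitution $\tau=|h|/r$ gives
\begin{equation}\label{radial}
\int_0^\infty\varphi_r(h)\,\frac{dr}{r}
=|h|^{-d}\int_0^\infty\varphi(\tau e_1)\,\tau^{d-1}d\tau
=\frac{1}{dV_d|h|^d}.
\end{equation}
The right hand side does not depend on $\varphi$, so replacing $\beta$ by $\gamma$ in $H_{\eps,R}$ should matter only near the two endpoints. To see this, define the even function
\[
k(h)=\int_1^\infty(\beta_r(h)-\gamma_r(h))\frac{dr}{r}
=\frac{\min(1,|h|^{-d})}{dV_d}-\int_1^\infty\gamma_r(h)\frac{dr}{r}.
\]
Both terms on the right are Lipschitz. For $|h|>1$, \eqref{radial} shows that $k(h)=\int_0^1\gamma_r(h)\,dr/r$, so $k$ and $\nabla k$ decay rapidly. Moreover $k_\eps=\int_\eps^\infty(\beta_r-\gamma_r)\,dr/r$, and hence
\begin{equation}\label{split}
H_{\eps,R}=\int_\eps^R\gamma_\rho\,\frac{d\rho}{\rho}+k_\eps-k_R.
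\end{equation}
The first term is handled by Proposition \ref{gauss}, the other two by Proposition \ref{single}.

\begin{prop}\label{gauss}
We have
\[
\int_0^1\big|\Lambda[\gamma_\rho;f,b]\big|\,\frac{d\rho}{\rho}
\le12\sqrt\pi\,\|f\|_\infty^2\|Db\|_{h^1}.
\]
\end{prop}

\begin{prop}\label{single}
Let $K$ be even and Lipschitz, with $K$ and $\nabla K$ rapidly decaying. Then
\[
\big|\Lambda[K;f,b]\big|\le\frac12\|f\|_\infty^2\|Db\|_1\int_{\bbR^d}|h|\,|\nabla K(h)|\,dh.
\]
\end{prop}

The last integral is unchanged when $K$ is replaced by $K_r$. Thus Theorem \ref{form} follows from \eqref{split} and the two propositions, with $C_d=12\sqrt\pi+\int|h||\nabla k(h)|\,dh$.

\begin{remark}\label{hardy}
On $\bbR^d$ the norm \eqref{h1} is equivalent to the norms given by the local radial maximal function, by the local grand maximal function, and by atoms \cite{Go}. One may also define $h^1(\bbT^d)$ by localization. If $\chi\in C_c^\infty(\bbR^d)$ satisfies $\sum_{n\in\bbZ^d}\chi(\cdot-n)=1$ and $g$ is periodic, then $\cM g\le\sum_n\cM(\chi g)(\cdot-n)$, so that $\|\cM g\|_{L^1(\bbT^d)}\le\|\chi g\|_{h^1(\bbR^d)}$. The choice among these definitions therefore affects only the constant in Theorem \ref{main}.
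\end{remark}

\section{Proof of Proposition \ref{gauss}}\label{proofgauss}

We may assume $\|f\|_\infty\le1$. Integrals in $x$ are over $\bbT^d$, and $\nabla$, $\Delta$ act in $x$. We use the following properties of Gaussian averages:
\begin{equation}\label{heat}
\partial_rP_r=r\Delta P_r,\qquad |P_rf|\le1,\qquad r|\nabla P_rf|\le1.
\end{equation}
The last holds because $\int|e\cdot\nabla\gamma|\,dh=\int|e\cdot h|\gamma(h)\,dh\le1$ for unit vectors $e$.

\subsection{\it Smoothing the vector field}

\begin{lemma}\label{identity}
Let $\rho>0$, and write $r=\rho\sin\alpha$, $s=\rho\cos\alpha$. Then
\[
\big|\Lambda[\gamma_\rho;f,b]\big|
\le2\int_0^{\pi/4}\!\!\int|P_rDb|\;|r\nabla P_rf|\;|s\nabla P_sf|\,dx\,d\alpha.
\]
\end{lemma}

\begin{proof}
Put $B=P_rb$, $u=P_rf$, $w=P_sf$, and
\[
I(\alpha)=\int w\,B\cdot\nabla u\,dx.
\]
Then $I(0)=\Lambda[\gamma_\rho;f,b]$. At $\alpha=\pi/4$ we have $w=u$, and since $\dv B=0$,
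\[
I(\pi/4)=\frac12\int B\cdot\nabla(u^2)\,dx=0.
\]
By \eqref{heat}, $\partial_\alpha B=rs\Delta B$, $\partial_\alpha u=rs\Delta u$ and $\partial_\alpha w=-rs\Delta w$. Hence
\begin{align*}
I'(\alpha)&=rs\int w\,\big[\Delta B\cdot\nabla u+B\cdot\nabla\Delta u-\Delta(B\cdot\nabla u)\big]\,dx\\
&=-2rs\sum_{i,j}\int w\,\partial_jB_i\,\partial_i\partial_ju\,dx
=2rs\sum_{i,j}\int\partial_jB_i\,\partial_ju\,\partial_iw\,dx.
\end{align*}
In the last step we integrated by parts in $x_i$ and used $\dv\partial_jB=0$. Now integrate $|I'(\alpha)|$ over $[0,\pi/4]$.
\end{proof}

\subsection{\it The weight}
For $x\in\bbT^d$ and $r\ge0$ define
\[
F(x,r)=(1-r)_+\,|P_rDb(x)|,\qquad
W(x,r)=\sup_{|z|\le\tau}F(x+z,r+\tau),
\]
the supremum being over the cone of all $(z,\tau)\in\bbR^d\times[0,\infty)$ with $|z|\le\tau$. Clearly
\[
0\le F\le W,\qquad W(x,1)=0,\qquad W(x,0)\le\cM(Db)(x).
\]
The formula $P_rDb(x)=\int Db(x-rh)\gamma(h)\,dh$ shows that $F$ is bounded and Lipschitz. So is $W$, being a supremum of translates of $F$.

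The cone is closed under addition. Therefore $W(x+\tau e,r+\tau)\le W(x,r)$ for all unit vectors $e$ and all $\tau\ge0$. At a point where $W$ is differentiable this gives $e\cdot\nabla W+\partial_rW\le0$ for all $e$, that is,
\begin{equation}\label{cone}
|\nabla W|\le-\partial_rW\quad\text{a.e.}
\end{equation}
Consequently
\begin{equation}\label{variation}
\int_0^1\!\!\int|\nabla W|\,dx\,dr\le\int W(x,0)\,dx\le\|Db\|_{h^1}.
\end{equation}

\begin{lemma}\label{energy}
For $\la\ge1$,
\[
\int_0^1\!\!\int W(x,r)\,|\la r\nabla P_{\la r}f(x)|^2\,dx\,\frac{dr}{r}
\le\frac32\,\la\,\|Db\|_{h^1}.
\]
\end{lemma}

\begin{proof}
The function $u(x,r)=P_{\la r}f(x)$ solves $\partial_ru=\la^2r\Delta u$. Multiply this equation by $Wu$ and integrate by parts over $\bbT^d\times[0,1]$. Since $W(x,1)=0$, we obtain
\begin{align*}
\iint W\la^2r|\nabla u|^2\,dx\,dr
&=\frac12\int W(x,0)f^2\,dx+\frac12\iint u^2\,\partial_rW\,dx\,dr\\
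&\quad-\la\iint u\,(\la r\nabla u)\cdot\nabla W\,dx\,dr.
\end{align*}
The second term on the right is nonpositive by \eqref{cone}. In the third, $|u|\le1$ and $|\la r\nabla u|\le1$ by \eqref{heat}. By \eqref{variation} the right hand side is thus at most $(\frac12+\la)\|Db\|_{h^1}$.
\end{proof}

\subsection{\it Conclusion}
Integrate the inequality of Lemma \ref{identity} over $0<\rho<1$ with respect to $d\rho/\rho$, and interchange the integrations in $\rho$ and $\alpha$. For fixed $\alpha$ we have $d\rho/\rho=dr/r$ and $s=\la r$, where $\la=\cot\alpha\ge1$. Also $r\le\sin\alpha<3/4$, so $|P_rDb|\le4W(\cdot,r)$. We apply the Cauchy--Schwarz inequality, and then Lemma \ref{energy} with the parameters $1$ and $\la$, to get
\begin{align*}
\int_0^1\big|\Lambda[\gamma_\rho;f,b]\big|\frac{d\rho}{\rho}
&\le8\int_0^{\pi/4}\!\!\int_0^1\!\!\int W\,|r\nabla P_rf|\,|\la r\nabla P_{\la r}f|\,dx\,\frac{dr}{r}\,d\alpha\\
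&\le12\,\|Db\|_{h^1}\int_0^{\pi/4}\sqrt{\cot\alpha}\,d\alpha.
\end{align*}
Since $\cot\alpha\le1/\alpha$, the last integral is at most $\sqrt\pi$. \qed

\section{Proof of Proposition \ref{single}}\label{proofsingle}

As $\dv b=0$, an integration by parts gives
\[
\Lambda[K;f,b]=-\int_{\bbT^d}\int_{\bbR^d}\nabla K(h)\cdot b(x)\,f(x)f(x-h)\,dh\,dx.
\]
Substitute $(x,h)\mapsto(x-h,-h)$, use that $\nabla K$ is odd, and average the two expressions. The result is
\begin{equation}\label{symm}
\Lambda[K;f,b]=-\frac12\int_{\bbT^d}\int_{\bbR^d}\nabla K(h)\cdot\big(b(x)-b(x-h)\big)f(x)f(x-h)\,dh\,dx.
\end{equation}
The proposition follows from $\|b-b(\cdot-h)\|_1\le|h|\,\|Db\|_1$. This completes the proof of Theorems \ref{form} and \ref{main}. \qed

\section{Additional remarks}\label{additional}

\subsection{\it On the singular integral form}
In \cite{HSSS} inequality \eqref{mainineq} is deduced from a bound on $\bbR^d$ for
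\[
\fS_{\eps,R}[f,g,b]=\iint_{\eps\le|x-y|\le R}\frac{(x-y)\cdot(b(x)-b(y))}{|x-y|^{d+2}}\,f(x)g(y)\,dy\,dx.
\]
Our argument proves that bound too. The norm of $H^1(\bbR^d)$ is defined as in \eqref{h1}, but without the restriction $r<1$.

\begin{theorem}[{\cite[Theorem 2.2]{HSSS}}]
Let $f,g\in L^\infty(\bbR^d)$, and let $b$ be a divergence free vector field with $Db\in h^1(\bbR^d)$. For $0<\eps<R\le1$,
\[
\big|\fS_{\eps,R}[f,g,b]\big|\le C_d\|Db\|_{h^1}\|f\|_\infty\|g\|_\infty.
\]
With $H^1$ in place of $h^1$ the inequality holds for all $0<\eps<R<\infty$.
\end{theorem}

\begin{proof}
Let $R\le1$. The integral converges absolutely, with the crude bound $dV_d\log(R/\eps)\|Db\|_1\|f\|_\infty\|g\|_\infty$, and it is symmetric in $f$ and $g$. By polarization and dominated convergence we may assume $f=g\in C_c^\infty$. We may also replace $b$ by $\phi_\delta*b$, where $\phi\in C_c^\infty$ is a probability density. Indeed, the forms converge as $\delta\to0$ by the crude bound, and $\cM(\phi_\delta*Db)\le\phi_\delta*\cM(Db)$.

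Now $Db$ and its derivatives are bounded, $b$ grows at most linearly, $W$ is bounded and Lipschitz, and $P_rf$ is a Schwartz function, uniformly for $r$ in bounded sets. Hence the integrations by parts in \S\ref{proofgauss} and \S\ref{proofsingle} are valid on $\bbR^d$, and so is Theorem \ref{form}. Since
\[
\nabla H_{\eps,R}(h)=-V_d^{-1}|h|^{-d-2}h\,\one_{\{\eps<|h|<R\}},
\]
formula \eqref{symm} reads $\fS_{\eps,R}[f,f,b]=2V_d\,\Lambda[H_{\eps,R};f,b]$. This proves the first assertion.

For general $R$ we have
\[
\fS_{\eps,R}[f,g,b]=\fS_{\eps/R,1}\big[f(R\,\cdot),g(R\,\cdot),R^{d-1}b(R\,\cdot)\big].
\]
The $h^1$ norm of the gradient of the rescaled field is at most its $H^1$ norm, which equals $\|Db\|_{H^1}$.
\end{proof}

\subsection{\it On the origin of the lemmas}\label{sources}
The kernel $H_{\eps,R}$, and its appearance in the derivative of the semi-norm, come from \cite{HSSS}. The use of a quadratic functional of a general scalar goes back to L\'eger \cite{Le}. Proposition \ref{single} is the familiar commutator bound of DiPerna and Lions \cite{DL}.

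Lemma \ref{identity} is a semigroup interpolation of the kind used in \cite{AT} and \cite{BCDJ}. The version in which both factors of a product are smoothed appears in the work of Isett and Oh on Onsager's conjecture \cite{IO}, and in Johnson's formula for the Gaussian subfilter stress in turbulence \cite{Jo}.

For $\la=1$, Lemma \ref{energy} is a variant of a classical estimate. That estimate is usually proved by showing that $r|\nabla P_rf|^2\,dx\,dr$ is a Carleson measure, as Fefferman and Stein \cite{FS} did for Poisson integrals, and then applying Carleson's embedding inequality \cite{Ca}. Integration by parts over regions bounded by cones is also found in \cite{FS}. The level sets of $W$ are regions of this type, and \eqref{cone} allows us to treat all of them in one integration by parts.

\end{document}
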